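\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\Fp}{\F_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rbar}{\bar r}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\tomega}{\widetilde\omega}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Up}{\mathrm{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
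\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Frob}{Frob}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{situation}[equation]{Situation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Mod $p$ local-global compatibility for $\GSp_4(\Qp)$\\ without patched modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enns and Lee proved that the Fontaine--Laffaille invariants at $p$ of a generic, ordinary, modular representation $\rbar:G_F\to\GSp_4(\overline{\F}_p)$ can be recovered from the action of $\GSp_4(\Qp)$ on its Hecke eigenspace of mod $p$ automorphic forms. We give a short proof of this theorem, with the same genericity conditions and the same group algebra operators. Their computation of a deformation ring is replaced by a comparison of coefficients in two identities. Their patched modules and their computation of a Jantzen filtration are replaced by one exact sequence of lattices. The argument also recovers the diagonal characters of the local Galois representation.
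\end{abstract}

\section{Introduction}

The mod $p$ local Langlands correspondence is well understood for $\GL_2(\Qp)$ (see \cite{CDP}), and Emerton \cite{Eme} has shown that in this case it occurs in the cohomology of modular curves. For groups of higher rank one has only candidates, of global origin. A modular mod $p$ Galois representation $\rbar$ cuts out a Hecke eigenspace $\pi(\rbar)$ in a space of mod $p$ automorphic forms with infinite level at a place $w|p$, and the local group at $w$ acts smoothly on it. If $\pi(\rbar)$ is to correspond to the restriction $\rhobar$ of $\rbar$ at $w$, then at the very least it has to remember $\rhobar$.

Under genericity hypotheses, results of this kind are known for $\GL_2(\Q_{p^f})$ \cite{BD}, for $\GL_3(\Qp)$ \cite{HLM,LMP}, for $\GL_n(\Qp)$ \cite{PQ,Col1} and for $\GL_n(\Q_{p^f})$ \cite{LLHMPQ}. The case of $\GSp_4(\Qp)$ is due to Enns and Lee \cite{EL}, and we know of no other proof of their theorem. Local models for symplectic deformation rings have since been constructed in \cite{Lee}. It is pointed out in \cite{Col1} that the method of \cite{LLHMPQ}, which uses only extremal shapes, does not carry over to $\GSp_4(\Qp)$.

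All of these works use an idea of Breuil and Diamond. One chooses a tame type for which the invariants of $\rhobar$ are the leading terms of Frobenius eigenvalues of potentially crystalline lifts. These eigenvalues are also eigenvalues of a Hecke operator at $w$. The difficulty is to divide this operator by a power of $p$ and to reduce the result modulo $p$ without getting zero. Enns and Lee do this in three steps. They compute a potentially crystalline deformation ring and find that it is formally smooth. They compare two Taylor--Wiles patched modules to show that the type has a unique modular Serre weight. Finally they evaluate Jantzen's sum formula to find the position of this weight in a filtration of the type.

We show that these three steps can be omitted. The main observation is the following. Suppose that the Hecke operator acts on an Iwahori eigenspace as $p^n$ times a \emph{unit of the Hecke algebra}. Then the exactness of the functor of automorphic forms already forces the divided operator to induce an isomorphism, whatever the modular Serre weights may be (Theorem \ref{thm:abstract}). It remains to find the Frobenius eigenvalues of a lift of $\rhobar$ with coefficients in a Hecke algebra. This needs no normal form for the Kisin module of the lift. One eigenvalue is read off from a $2\times2$ minor of its Frobenius matrix, and another from a single entry of its monodromy equation (Theorem \ref{thm:galois}).

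Here is the setting. Let $F$ be a totally real field of even degree in which $p$ splits completely, and let $\cG$ be the inner form of $\GSp_4$ over $F$ which is split at the finite places and compact modulo centre at infinity. Let $\rbar:G_F\to\GSp_4(\F)$ be absolutely irreducible, odd, unramified outside $p$ and potentially diagonalizably automorphic. At each place above $p$ assume that it is upper triangular, maximally nonsplit and strongly generic of a fixed weight $a$ (Definition \ref{def:generic}). Fix $w|p$ and put $\rhobar=\rbar|_{G_{F_w}}$. Let $\pi(\rbar)$ be the Hecke eigenspace of $\rbar$ in the mod $p$ automorphic forms on $\cG$ with infinite level at $w$ and with the principal series type $\sigma(\tau_0)$ of \cite{EL} at the other places above $p$ (\S\ref{sec:forms}).

\begin{theorem*}[Theorem \ref{thm:main}]
The Fontaine--Laffaille invariants and the diagonal characters of $\rhobar$ are determined by the scalars in explicit identities between nonzero group algebra operators on $\pi(\rbar)$. The operators depend only on $a$. In particular, the $\F[\GSp_4(F_w)]$-module $\pi(\rbar)$ determines $\rhobar$ among the strongly generic representations of weight $a$.
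\end{theorem*}

This contains the main theorem of \cite{EL} together with its recipe; Remarks \ref{rk:compare} and \ref{rk:uniform} compare the two statements. The type $\tau_0$, the operators and the formulas for the scalars are due to Enns and Lee. What is new is the proof.

The paper is arranged as follows. In \S\ref{sec:galois} we compute the Frobenius eigenvalues, starting from Kisin's theory \cite{Kis06}. Lemmas \ref{lem:unique} and \ref{lem:monodromy} are versions of the triviality of the Kisin variety and of the approximate monodromy condition of Le, Le Hung, Levin and Morra \cite{LLHLM18,LLHLM23}; we include their short proofs. In \S\ref{sec:abstract} we prove the abstract compatibility theorem. The use of an exact functor to compare lattices in a tame type is familiar from \cite{EGS}. In \S\ref{sec:global} we check its hypotheses for automorphic forms on $\cG$. Two global facts are needed: the existence of Galois representations, and the modularity of $\rbar$ in its obvious weight. We deduce them from published results which are also used in \cite{EL}, and which rest on Arthur's classification \cite{Art}. The Taylor--Wiles method enters only through two quoted lifting theorems, which serve to show that $\pi(\rbar)$ has the required nonzero vectors.

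\subsection{Notation and preliminaries}

Let $E/\Qp$ be a sufficiently large finite extension, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Teichm\"uller lifts are written $[\,\cdot\,]$. The cyclotomic character $\epsilon$ has Hodge--Tate weight $1$, its reduction is $\omega$, and $\tomega=[\omega]$. We identify characters by class field theory, matching uniformizers with geometric Frobenius elements $\Frob$. The unramified character $\nr_\xi$ sends \emph{arithmetic} Frobenius to $\xi$. The functor $\WD$ is covariant. We fix an isomorphism $\Qpbar\cong\mathbb{C}$.

The group $\GSp_4$ is defined by the antidiagonal form with entries $(1,1,-1,-1)$. Its similitude character is $\nu$, and $\std'$ is its five-dimensional representation through $\mathrm{SO}_5$. Let $B$ be the upper triangular Borel subgroup, $T$ the diagonal torus and $W$ the Weyl group. Put $G=\GSp_4(\Qp)$, $K=\GSp_4(\Zp)$ and $\Gamma=\GSp_4(\Fp)$. Let $I\subset K$ be the preimage of $B(\Fp)$ and $I_1$ its pro-$p$ radical. The cocharacters
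\[
\lambda_0=(0,0,1,1),\quad \lambda_1=(0,1,0,1),\quad\lambda_2=(1,0,1,0),\quad\lambda_3=(1,1,0,0)
\]
of $T$ form one $W$-orbit. The coordinates $\kappa_j=\langle\kappa,\lambda_j\rangle$ identify $X^*(T)$ with $\{\kappa\in\Z^4:\kappa_0+\kappa_3=\kappa_1+\kappa_2\}$, and the positive coroots are the $\lambda_j-\lambda_i$ with $i<j$. We put $\eta=(0,1,2,3)$. For $\kappa\in X^*(T)$, let $[\kappa]$ be the character $I\to T(\Fp)\to\cO^\times$ lifting $\kappa$, and let $V^{I=\kappa}$ be the corresponding eigenspace in a representation $V$.

For an irreducible smooth representation $\Sigma$ of $\GSp_4$ over a local field, let $\cL(\Sigma)$ be the parameter attached by Gan and Takeda \cite{GT} to $\Sigma\otimes|\nu|^{3/2}$. Rows and columns of $4\times4$ matrices are numbered from $0$ to $3$. In matrix formulas $\kappa$ stands for $\diag(\kappa_j)$ and $u^\kappa$ for $\diag(u^{\kappa_j})$.

\section{Lifts of ordinary Galois representations}\label{sec:galois}

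\subsection{A family of mod $p$ representations}

Fix $a=(a_0,a_1,a_2,a_3)\in X^*(T)$ with
\begin{equation}\label{eq:a}
7<a_j-a_i<p-7\qquad(i<j).
\end{equation}
In particular $p>31$. Let $\rhobar:G_{\Qp}\to\GSp_4(\F)$ be upper triangular, with diagonal characters $\omega^{a_3}\nr_{\xi_3},\dots,\omega^{a_0}\nr_{\xi_0}$ in this order. Put $\xi=\xi_0\xi_3=\xi_1\xi_2$. We assume that $\rhobar$ is \emph{maximally nonsplit}, that is, the three extensions of adjacent characters are nonsplit.

Up to twist $\rhobar$ is Fontaine--Laffaille. Its contravariant Fontaine--Laffaille module has a basis, adapted to the filtration and unique up to a scalar, in which the divided Frobenii have matrix
\[
\Phi=\begin{pmatrix}\xi_0&1&x_{02}&x_{03}\\&\xi_1&1&x_{13}\\&&\xi_2&1\\&&&\xi_3\end{pmatrix}
\]
(see \cite[\S2.1]{HLM}). The $x_{ij}$ are the \emph{Fontaine--Laffaille invariants} of $\rhobar$. Together with the $\xi_i$ they determine $\rhobar$.

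The symplectic form on this module is compatible with the Hodge filtration and with the unique full flag of subobjects. These two flags are opposite, so the form is a multiple of $y_0y_3'-y_3y_0'+c(y_1y_2'-y_2y_1')$ for some $c$. Columns $1$ and $2$ of $\Phi$ are orthogonal to column $3$, which gives $\xi_3+c\xi_1=0$ and $\xi_3x_{02}+c(1-\xi_2x_{13})=0$. Hence
\begin{equation}\label{eq:symp}
\xi_1x_{02}+\xi_2x_{13}=1.
\end{equation}

\begin{definition}\label{def:generic}
We say that $\rhobar$ is \emph{strongly generic of weight $a$} if it is as above and the three elements
\[
x_{03},\qquad \xi_1x_{03}-x_{13},\qquad d:=(a_3-a_0)\xi_2x_{03}-(a_2-a_1)x_{02}
\]
are nonzero. This is the condition called strongly $7$-generic in \cite{EL}.
\end{definition}

Assume this from now on. We use two inertial types $\bigoplus_i\tomega^{b_i}$, given by
\[
b=a-k,\qquad k\in\{k^\circ,\eta\},\qquad k^\circ:=(2,1,2,1).
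\]
For $k=k^\circ$ this is the type $\tau_0$ of \cite{EL}. The case $k=\eta$ is only needed to recover the $\xi_i$. Put $e=p-1$. In both cases \eqref{eq:a} gives
\begin{equation}\label{eq:b}
6\le b_j-b_i\le e-6\qquad(i<j).
\end{equation}
Define $z_i(k)\in\F^\times$ by $z_i(\eta)=\xi_i$ and
\[
z_1(k^\circ)=\xi_1-\frac{x_{13}}{x_{03}},\qquad z_3(k^\circ)=\frac{(a_3-a_0+2)\,\xi_2\xi_3x_{03}}{d},\qquad z_{3-i}(k^\circ)=\frac{\xi}{z_i(k^\circ)}.
\]

\begin{lemma}\label{lem:recover}
Given $a$ and the $\xi_i$, the scalars $z_1(k^\circ)$ and $z_3(k^\circ)$ determine the Fontaine--Laffaille invariants.
\end{lemma}
\begin{proof}
The first determines $x_{13}/x_{03}$. The second determines $d/x_{03}$, hence $x_{02}/x_{03}$. Dividing \eqref{eq:symp} by $x_{03}$ then gives $1/x_{03}$.
\end{proof}

\subsection{Kisin modules with coefficients}

\begin{situation}\label{sit}
Fix $k\in\{k^\circ,\eta\}$. Let $R$ be a reduced, finite flat, local $\cO$-algebra with residue field $\F$, and let $\rho:G_{\Qp}\to\GL_4(R)$ lift $\rhobar$. We assume that for every $\cO$-algebra map $x:R\to\Qpbar$, the specialization $\rho_x$ is potentially crystalline with Hodge--Tate weights $0,1,2,3$, and that
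\[
\WD(\rho_x)=\bigoplus_i\chi_{x,i},\qquad \chi_{x,i}|_{\Zp^\times}=\tomega^{b_i},\qquad
(\chi_{x,0}\chi_{x,3})(p)=(\chi_{x,1}\chi_{x,2})(p)=p^{-3}[\xi]^{-1}.
\]
\end{situation}

Choose $\pi_0$ with $\pi_0^e=-p$ and a compatible system $\pi_n$ of $p^n$th roots of $\pi_0$. Put $L=\Qp(\pi_0)$ and $L_\infty=\bigcup_n L(\pi_n)$. Let
\[
\Delta=\Gal\Big(L_\infty\big/\textstyle\bigcup_n\Qp(\pi_n^e)\Big)=\Gal(L/\Qp)
\]
act on $\Zp[[u]]$ by $g(u)=\tomega(g)u$. Write $\varphi(u)=u^p$, $v=u^e$ and $P=v+p$.

Let $\rho^\vee$ be the $R$-linear dual of $\rho$. It is crystalline over $L$; let $D$ be its crystalline module over $L$, with its actions of $\varphi$ and $\Delta$. By the definition of $\WD$, the $\tomega^{-b_i}$-eigenspace of $D$ is free of rank one over $R[1/p]$, and $\varphi$ acts on it by the element $\theta_i\in R[1/p]$ with
\begin{equation}\label{eq:theta}
x(\theta_i)=\chi_{x,i}(p)^{-1}\quad\text{for all }x.
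\end{equation}
In particular $\theta_0\theta_3=\theta_1\theta_2=p^3[\xi]$.

Let $\cM$ be the covariant \'etale $\varphi$-module of $\rho^\vee|_{G_{L_\infty}}$, with its semilinear action of $\Delta$. It is free of rank $4$ over the $p$-adic completion of $R((u))$. By \cite[\S1.2, Corollary 1.3.15, \S2.1]{Kis06} (see \cite[\S7.1]{LLHLM23} for descent data), $\cM$ contains a finite free $\Zp[[u]]$-lattice $\fM$, stable under $\varphi$ and $\Delta$, with the following properties. Everything is functorial, hence compatible with the action of $R$.
\begin{itemize}
\item[(K1)] The cokernel of $\varphi^*\fM\to\fM$ is killed by $P^3$. The image of $\varphi^*\fM$ in $(\fM/P\fM)[1/p]$ is isomorphic to $\mathrm{gr}^0(D\otimes L)$.
\item[(K2)] $(\fM/u\fM)[1/p]\cong D$, compatibly with $\varphi$ and $\Delta$.
\item[(K3)] Over the open unit disc, $\fM$ has a meromorphic differential operator $\nabla$ over $u\frac{d}{du}$ with $\nabla\varphi=p\varphi\nabla$. It vanishes modulo $u$ and has at most a simple pole along $P=0$.
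\end{itemize}
(In Kisin's notation, $\nabla=-\lambda^{-1}N_\nabla$.) A priori $\fM$ need not be free over $R[[u]]$, and we prove this first.

Put $\overline{\cM}=\cM/\m_R\cM$. By the comparison of Fontaine--Laffaille modules with \'etale $\varphi$-modules \cite[Proposition 2.2.1, Lemma 2.2.7]{HLM}, it has a $\Delta$-invariant basis $f=(f_0,\dots,f_3)$ with $\varphi(f)=f\,\Phi v^a$. Put $\bar\beta=fu^{-b}$. Then $\Delta$ acts on $\bar\beta_i$ by $\omega^{-b_i}$, and
\begin{equation}\label{eq:Cbar}
\varphi(\bar\beta)=\bar\beta\cdot u^b\,\Phi v^k\,u^{-b}.
\end{equation}
Call an $\F[[u]]$-lattice $\fN\subset\overline{\cM}$ \emph{good} if it is stable under $\varphi$ and $\Delta$, the cokernel of $\varphi^*\fN\to\fN$ is killed by $v^3$, and every character of $\Delta$ on $\fN/u\fN$ is one of the $\omega^{-b_i}$.

\begin{lemma}\label{lem:unique}
The lattice spanned by $\bar\beta$ is the only good lattice.
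\end{lemma}
\begin{proof}
For $i<j$ we have $k_j\ge1$, $3-k_i\ge1$ and $0<b_j-b_i<e$. Since $\Phi$ is upper triangular, both $u^b\Phi v^ku^{-b}$ and $u^bv^{3-k}\Phi^{-1}u^{-b}$ are therefore integral. So this lattice is good.

Take bases of $\Delta$-eigenvectors of two good lattices, with Frobenius matrices $C_1$ and $C_2$, and let $Z$ express the second basis in terms of the first. Then $\varphi(Z)=C_1^{-1}ZC_2$. If $Z$ has a pole of order $n>0$ in $u$, this gives $pn\le n+3e$, so $n\le3$. But each entry of $Z$ lies in $u^{b_i-b_j}\F((v))$ for some $i$ and $j$, so $n\in\{1,2,3\}$ is impossible by \eqref{eq:b}. Thus $Z$ is integral, and by symmetry so is $Z^{-1}$.
\end{proof}

\begin{proposition}\label{prop:A}
The module $\fM$ has an $R[[u]]$-basis $\beta$ with $\varphi(\beta)=\beta C$, where $C=u^bAu^{-b}$ and $A\in\Mat_4(R[[v]])$ has the following properties.
\begin{itemize}
\item[(i)] $A\equiv\Phi v^k\pmod{\m_R}$.
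\item[(ii)] $A(0)$ is lower triangular with diagonal entries $\theta_0,\dots,\theta_3$.
\item[(iii)] $P^3A^{-1}\in\Mat_4(R[[v]])$, and every $2\times2$ minor of $A$ is divisible by $P$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose ideals $R=J_0\supset J_1\supset\dots\supset J_m=pR$ with $J_j/J_{j+1}=\F r_j$ and $r_0=1$. Multiplication by $r_j$ identifies $\overline{\cM}$ with $J_j\cM/J_{j+1}\cM$. Let $\fN_j\subset\overline{\cM}$ be the image of $\fM\cap J_j\cM$. The $\fN_j$ are the graded pieces of a filtration of $\fM/p\fM$ by saturated submodules stable under $\varphi$ and $\Delta$. In an adapted basis the matrix of $\varphi$ and its inverse are block triangular. So (K1) and (K2) show that every $\fN_j$ is good, and by Lemma \ref{lem:unique} every $\fN_j$ is spanned by $\bar\beta$.

Lift $\bar\beta_i\in\fN_0$ to a $\tomega^{-b_i}$-eigenvector $\beta_i\in\fM$. The elements $r_j\beta_i$ generate $\fN_j$ for each $j$. Hence $\beta$ generates $\fM/p\fM$, and so $\fM$, over $R[[u]]$. Comparing ranks over $\Zp[[u]]$ shows that $\beta$ is a basis.

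Since $\varphi$ commutes with $\Delta$, the $(i,j)$ entries of $C$ and of $P^3C^{-1}$ lie in $R[[u]]\cap u^{b_i-b_j}R((v))$. It follows that $A$ and $P^3A^{-1}$ have entries in $R[[v]]$, and that $v$ divides $A_{ij}$ for $i<j$. Now (i) is \eqref{eq:Cbar}, and (ii) follows from (K2). By (K1), the matrix $A(-p)$ has rank one at every point of $R[1/p]$. As $R$ is reduced and flat, its $2\times2$ minors vanish. This proves (iii).
\end{proof}

\subsection{Monodromy}

A prime denotes the derivative with respect to $v$.

\begin{lemma}\label{lem:monodromy}
There are matrices $N\in\Mat_4(R[[v]])$ and $Y\in pv\Mat_4(R[v])$ such that
\begin{equation}\label{eq:monodromy}
NA=P\,\big(A(b+Y)-evA'\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $\partial=u\frac{d}{du}$ and $\nabla\beta=\beta\Omega$. By (K3), $\Omega$ is divisible by $u$ and
\begin{equation}\label{eq:horizontal}
\Omega C+\partial C=C\cdot p\varphi(\Omega).
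\end{equation}
Iterating this equation in $\Mat_4(R[1/p][[u]])$ gives
\[
p\varphi(\Omega)=-\sum_{n\ge1}p^n\,\varphi(C)\cdots\varphi^{n-1}(C)\cdot\varphi^n(\partial C)\cdot\varphi^n(C)^{-1}\cdots\varphi(C)^{-1}.
\]
Put $|c|=\inf\{p^{-m}:c\in p^mR\}$ for $c\in R[1/p]$, and let $\|\cdot\|$ be the Gauss norm on series converging on the closed disc $|v|\le1/p$. It is submultiplicative. For $j\ge1$ we have $\|\varphi^j(C)\|\le1$, and $\|\varphi^j(C)^{-1}\|\le p^3$ because $\varphi^j(P)=p(1+v^{p^j}/p)$. By \eqref{eq:b}, $u^6$ divides $\partial C$, so $\|\varphi^n(\partial C)\|\le p^{-6p^n/e}\le p^{-6n}$. The $n$th term of the series thus has norm at most $p^{-4n}$.

Put $Y_\infty=u^{-b}\,p\varphi(\Omega)\,u^b$. The $(i,j)$ entry of each term of the series is a multiple of $u^p$ lying in $u^{b_i-b_j}R[1/p]((v))$. As $|b_i-b_j|<e$, the matrix $Y_\infty$ is a power series in $v$, divisible by $v$, with $\|Y_\infty\|\le p^{-3}$. Hence the value and the derivative of $Y_\infty/v$ at $v=-p$ lie in $p\Mat_4(R)$. Let $Y$ be $v$ times the first order Taylor polynomial of $Y_\infty/v$ at $-p$. Then $Y\in pv\Mat_4(R[v])$, and $Y_\infty-Y$ vanishes to order two at $v=-p$.

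Conjugating \eqref{eq:horizontal} by $u^b$ gives $(u^{-b}\Omega u^b+b)A=A(b+Y_\infty)-evA'$. So if we define $N$ by \eqref{eq:monodromy}, then
\[
N=P\,(u^{-b}\Omega u^b+b)-PA(Y_\infty-Y)A^{-1}.
\]
By (K3) and Proposition \ref{prop:A}(iii), the right side has no pole along $P=0$. On the other hand, \eqref{eq:monodromy} shows that $P^2N$ has entries in $R[[v]]=R[[P]]$. As $R$ is flat, $N$ has entries in $R[[v]]$ too.
\end{proof}

\subsection{Frobenius eigenvalues and Fontaine--Laffaille invariants}

\begin{theorem}\label{thm:galois}
In Situation \ref{sit}, the element $p^{-k_i}\theta_i$ is a unit of $R$ with residue $z_i(k)$, for $0\le i\le3$.
\end{theorem}
\begin{proof}
Since $\theta_i\theta_{3-i}=p^3[\xi]$ and $k_i+k_{3-i}=3$, it suffices to treat one index from each of the pairs $\{0,3\}$ and $\{1,2\}$.

Let $k=\eta$. Then $\theta_0=A_{00}(0)$ has residue $\xi_0$. Write $A_{00}A_{11}-A_{01}A_{10}=Py$ with $y\in R[[v]]$. Reducing modulo $\m_R$ gives $\bar y=\xi_0\xi_1$, and setting $v=0$ gives $\theta_0\theta_1=py(0)$. So $\theta_1/p$ is a unit with residue $\xi_1$.

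Now let $k=k^\circ$. Put $h=A_{03}'(0)$, which is a unit with residue $x_{03}$. The entries $A_{01}$, $A_{03}$ and $A_{13}$ are divisible by $v$. So by Proposition \ref{prop:A}(iii) we can write
\[
A_{03}A_{11}-A_{01}A_{13}=vPy,\qquad y\in R[[v]].
\]
Reducing modulo $\m_R$ gives $\bar y=\xi_1x_{03}-x_{13}$, and comparing coefficients of $v$ gives $h\theta_1=py(0)$. So $\theta_1/p$ is a unit with residue $z_1(k^\circ)$.

For $\theta_3$ we use \eqref{eq:monodromy}. Modulo $\m_R$ we have $e=-1$ and $Y=0$, so the equation becomes $\bar N\Phi v^k=v\Phi v^k(b+k)$. That is,
\[
\bar N=v\,\Phi a\Phi^{-1}.
\]
At $v=0$ the equation gives $N(0)=pA(0)bA(0)^{-1}$, so the top row of $N(0)$ is $(pb_0,0,0,0)$. The last column of $A(0)$ is $(0,0,0,\theta_3)^t$. Comparing coefficients of $v$ in the $(0,3)$ entry of \eqref{eq:monodromy}, we therefore get
\begin{equation}\label{eq:corner}
N_{03}'(0)\,\theta_3+pb_0h\equiv p(b_3-e)h\pmod{p^2R}.
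\end{equation}
The last column of $\xi_3\Phi^{-1}$ is $\big(*,\frac{1-\xi_2x_{13}}{\xi_1\xi_2},-\frac1{\xi_2},1\big)^t$, and $\frac{1-\xi_2x_{13}}{\xi_1\xi_2}=\frac{x_{02}}{\xi_2}$ by \eqref{eq:symp}. Replacing $a$ by $a-a_0$ does not change the off-diagonal entries of $\Phi a\Phi^{-1}$, so
\[
\xi_3\,(\Phi a\Phi^{-1})_{03}=(a_1-a_0)\frac{x_{02}}{\xi_2}-(a_2-a_0)\frac{x_{02}}{\xi_2}+(a_3-a_0)x_{03}=\frac d{\xi_2}.
\]
Thus $N_{03}'(0)$ is a unit with residue $d/(\xi_2\xi_3)$. Since $b_3-b_0-e\equiv a_3-a_0+2\pmod p$, it follows from \eqref{eq:corner} that $\theta_3/p$ is a unit with residue $z_3(k^\circ)$.
\end{proof}

\section{Abstract mod $p$ local-global compatibility}\label{sec:abstract}

We keep the notation $b=a-k$ with $k\in\{k^\circ,\eta\}$.

\subsection{Principal series of $\GSp_4(\Fp)$}

For $\kappa\in X^*(T)$ let $M(\kappa)=\cO[K]\otimes_{\cO[I]}[\kappa]$, with generator $1_\kappa$. This is an $\cO[\Gamma]$-module, and $\Hom_K(M(\kappa),V)=V^{I=\kappa}$. By \eqref{eq:b} the eight characters $[\kappa]$ with $\kappa\in Wb$ are distinct. The corresponding $M(\kappa)$ are therefore lattices in a single irreducible representation of $\Gamma$, and their reductions have the same Jordan--H\"older factors. For $k=k^\circ$ this representation is denoted $\sigma(\tau_0)$.

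Put $\mu=a-\eta$. It lies in the lowest alcove, so the Weyl module of highest weight $\mu$ has irreducible reduction, which we call $F(\mu)$.

\begin{lemma}\label{lem:JH}
For $\kappa\in Wb$, the representation $F(\mu)$ of $\Gamma$ is a Jordan--H\"older factor of $M(\kappa)/\varpi$.
\end{lemma}
\begin{proof}
Let $\mu'$ be a $p$-restricted weight. The dual Weyl module $H^0(\mu')$ consists of regular functions on $\GSp_{4/\F}$, and restricting them to $\Gamma$ gives a map $H^0(\mu')\to\Ind_{B^-(\Fp)}^\Gamma\mu'$, where $B^-$ is the opposite Borel subgroup. We recall why this map is injective. For $\mu'=(p-1)\eta$ it is nonzero and its source is the Steinberg representation, which is irreducible over $\Gamma$. In general, multiply by a nonzero element of $H^0((p-1)\eta-\mu')$ to reduce to that case. So it suffices to find a $p$-restricted $\mu'\in Wb+(p-1)X^*(T)$ such that $F(\mu)$ occurs in $H^0(\mu')$.

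For $k=\eta$ take $\mu'=\mu=b$. For $k=k^\circ$ we have $b=(a_0-2,\,a_1-1,\,a_2-2,\,a_3-1)$, and we take
\[
\mu'=(b_3,b_1,b_2,b_0)+(p-1)(-1,0,0,1)=(a_3-p,\,a_1,\,a_2,\,a_0+p)-\eta.
\]
This weight is $p$-restricted by \eqref{eq:a}. It is the reflection of $\mu$ in the upper wall of the lowest alcove, so $F(\mu)$ occurs in $H^0(\mu')$ by \cite[II.6.24]{RAGS}.
\end{proof}

\subsection{A Hecke operator and an intertwiner}\label{sec:hecke}

In $2\times2$ blocks, put
\[
\Pi=\begin{pmatrix}0&1\\p&0\end{pmatrix}\in G,\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix}\in K,\qquad t=s\Pi^{-1}=\lambda_0(p^{-1}).
\]
Let $g$ run over $p^3$ elements of $K$ of the form $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ which represent all such elements of $\Gamma$. The operators $X=\sum_g gs$ and $\Up=\sum_g gt$ on $I_1$-invariants are the Hecke operators of $s$ and $t$, and
\begin{equation}\label{eq:XU}
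X=\Up\,\Pi.
\end{equation}
For $\kappa\in Wb$, let $\kappa'$ be its conjugate by $s$. The element $\Pi$ normalizes $I$, and gives an isomorphism $V^{I=\kappa'}\to V^{I=\kappa}$ for any smooth representation $V$ of $G$. The operator $\Up$ preserves $V^{I=\kappa}$.

\begin{lemma}\label{lem:U}
Let $\kappa\in Wb$, and let $\Sigma$ be an irreducible smooth $\Qpbar$-representation of $G$ with $\Sigma^{I=\kappa}\ne0$. Then $\cL(\Sigma)=\bigoplus_j\psi_j$, where $\psi_j|_{\Zp^\times}=\tomega^{\kappa_j}$ and $\psi_0\psi_3=\psi_1\psi_2$ is $|\cdot|^3$ times the central character of $\Sigma$. The operator $\Up$ acts on $\Sigma^{I=\kappa}$ by $\psi_0(p)^{-1}$.
\end{lemma}
\begin{proof}
We use the standard facts on principal series collected in \cite[\S2.4]{BCGP}. The space $\Sigma^{I_1}$ injects into the unnormalized Jacquet module of $\Sigma$, and under this injection $\Up$ becomes $p^3t$. So $\Sigma$ embeds in the normalized induction of $\psi|\nu|^{-3/2}$, for a character $\psi$ of $T(\Qp)$ extending $[\kappa]$. By \eqref{eq:b}, $\psi$ is ramified on every coroot. Hence the induction is irreducible and $\cL(\Sigma)=\bigoplus_j\psi\circ\lambda_j$. The relation with the central character holds because $\lambda_0+\lambda_3=\lambda_1+\lambda_2$ is the central cocharacter.

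The $W$-conjugates of $[\kappa]$ are distinct, so the $[\kappa]$-part of the Jacquet module is the character $\delta_B^{1/2}\psi|\nu|^{-3/2}$. As $\delta_B(t)=p^{-3}$ and $|\nu(t)|=p$, the eigenvalue of $\Up$ is $\psi(t)$.
\end{proof}

Let $\cT:M(\kappa)\to M(\kappa')$ be the intertwiner sending $1_\kappa$ to $X1_{\kappa'}$. For $n\ge0$ put
\[
M(\kappa)^n=\{S\in M(\kappa):\cT(S)\in p^nM(\kappa')\}.
\]
These lattices form the filtration of \cite{Jan84}, of which we use only the definition. There are two maps
\begin{equation}\label{eq:roof}
M(\kappa)\xleftarrow{\ \alpha\ }M(\kappa)^n\xrightarrow{\ \cT'\ }M(\kappa'),
\end{equation}
namely the inclusion $\alpha$ and $\cT'=p^{-n}\cT$. We write $S'=\cT'(S)$. Elements of $M(\kappa)$ are represented by elements of the group algebra $\cO[\Gamma]$, and so can be applied to vectors in $V^{I=\kappa}$.

\subsection{The abstract theorem}

Let $\T$ be a commutative $\cO$-algebra and $\m\subset\T$ a maximal ideal with residue field $\F$. Let $V$ be a smooth $\T[G]$-module in which every vector is killed by a power of $\m$, and put $\pi=V[\m]$. Fix $\kappa\in Wb$, $n\ge0$ and $z\in\F^\times$, and consider the following conditions.
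\begin{itemize}
\item[\textbf{(V1)}] The functor $H=\Hom_K(-,V)$ is exact on finitely generated $\cO[\Gamma]$-modules.
\item[\textbf{(V2)}] $V^{I=\kappa}\neq0$.
\item[\textbf{(V3)}] $\Up$ acts on $V^{I=\kappa}$ as $p^n\tilde z$, for some $\tilde z\in\T$ with residue $z$.
\end{itemize}

\begin{theorem}\label{thm:abstract}
Assume \textbf{\upshape(V1)}--\textbf{\upshape(V3)}. Then both maps in \eqref{eq:roof} become isomorphisms of nonzero spaces on applying $\Hom_K(-,\pi)$, and the resulting isomorphism $\pi^{I=\kappa'}\to\pi^{I=\kappa}$ is $z\Pi$.
\end{theorem}
\begin{proof}
Write $M=M(\kappa)$, $M'=M(\kappa')$ and $M^n=M(\kappa)^n$. The map $\gamma=\tilde z\Pi:H(M')\to H(M)$ is an isomorphism. By \eqref{eq:XU} and \textbf{(V3)}, the map induced by $\cT$ is $\cT^*=p^n\gamma$. The definition of $M^n$ says that
\[
0\longrightarrow M^n\xrightarrow{(\alpha,\cT')}M\oplus M'\xrightarrow{\cT-p^n}M'
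\]
is exact. By \textbf{(V1)}, so is
\[
H(M')\xrightarrow{(p^n\gamma,\,-p^n)}H(M)\oplus H(M')\xrightarrow{\alpha^*+\cT'^*}H(M^n)\longrightarrow0.
\]
Multiplication by $p^n$ is injective on $M'$, hence surjective on $H(M')$. The image of the first map is therefore $\{(\gamma f,-f):f\in H(M')\}$. Since $\gamma$ is an isomorphism, this submodule is a complement to each of the two summands. Thus $\alpha^*$ and $\cT'^*$ are isomorphisms, and $\cT'^*=\alpha^*\gamma$.

All these maps are $\T$-linear, so we may pass to $\m$-torsion, where $\gamma=z\Pi$. The $\m$-torsion is nonzero by \textbf{(V2)}.
\end{proof}

\section{Spaces of automorphic forms}\label{sec:global}

\subsection{Some automorphic representations}

Let $F$ be totally real of even degree, with $p$ split completely. Let $\cG$ be the rank two unitary similitude group over the totally definite quaternion algebra which is split at all finite places. Fix a maximal order and identifications $\cG(\cO_{F_v})\cong\GSp_4(\cO_{F_v})$. The isomorphism $\Qpbar\cong\mathbb{C}$ matches the infinite places of $F$ with the places above $p$.

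An automorphic representation $\Sigma$ of $\cG$ has \emph{weight} $(\kappa^{(v)})_{v|p}$ if $\Sigma_\infty$ is the algebraic representation with this highest weight. We only consider $\Sigma$ of this kind. We say that $\Sigma$ \emph{lifts} $\rbar:G_F\to\GSp_4(\F)$ if, for almost all $v$, the characteristic polynomial and the similitude factor of $\cL(\Sigma_v)(\Frob_v)$ reduce to those of $\rbar(\Frob_v)$.

\begin{definition}\label{def:suitable}
A continuous representation $\rbar:G_F\to\GSp_4(\F)$ is \emph{suitable of weight $a$} if:
\begin{itemize}
\item[\textbf{(A1)}] it is absolutely irreducible, unramified outside $p$, and odd (that is, $\nu\circ\rbar$ is $-1$ on every complex conjugation);
\item[\textbf{(A2)}] $\rbar|_{G_{F_v}}$ is strongly generic of weight $a$ for every $v|p$;
\item[\textbf{(A3)}] it is lifted by some $\Sigma$ whose Galois representation $r_\Sigma$ (Proposition \ref{prop:galrep}) is potentially diagonalizable at every $v|p$.
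\end{itemize}
\end{definition}

A representation which is suitable in the sense of \cite{EL} satisfies these conditions. Their assumption that $\rbar$ is vast and tidy will not be needed beyond absolute irreducibility.

We now list the global results that we quote. An automorphic representation of $\cG$, or a cuspidal one of $\GSp_4$, is called \emph{stable and tempered} if it is neither CAP nor endoscopic and is essentially tempered at almost all places.
\begin{itemize}
\item[(G1)] A regular algebraic, essentially self-dual, cuspidal representation of $\GL_n(\A_F)$ is essentially tempered at the finite places. It has a $p$-adic Galois representation, which is de Rham with the expected Hodge--Tate weights and is compatible with the local Langlands correspondence at all finite places \cite[Theorem 2.1.1]{BLGGT}.
\item[(G2)] The Satake parameters of an automorphic representation of $\cG^{\mathrm{der}}$ are those of an Arthur parameter for $\GL_5$ with the corresponding regular infinitesimal character \cite[Theorem 4.0.1]{Tai}.
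\item[(G3)] Fix a weight, and a member $\Sigma_\infty'$ of the corresponding discrete series $L$-packet of $\GSp_4(F_\infty)$. Then $\Sigma\mapsto\Sigma'_\infty\otimes\Sigma^\infty$ is a bijection from the stable and tempered representations of $\cG$ of that weight to the stable and tempered cuspidal representations of $\GSp_4$ with archimedean component $\Sigma_\infty'$ \cite[Theorem B]{Sor}.
\item[(G4)] The representations of $\GSp_4$ occurring in (G3) are exactly the members of the global $L$-packets attached to regular algebraic cuspidal representations of $\GL_4(\A_F)$ of symplectic type. The transfer is compatible with the local correspondence of \cite{GT}. See \cite[Theorem 7.4.1]{GeeTaibi}, \cite[Theorem 2.9.3]{BCGP} and \cite[\S3]{Mok}.
\item[(G5)] Let $p>10$, let $\rbar$ satisfy \textbf{(A1)}, and suppose that $\std'\rbar|_{G_{F(\zeta_p)}}$ is absolutely irreducible. Let $\vartheta$ be a geometric lift of $\nu\circ\rbar$, unramified outside $p$. For each $v|p$, let $\rho_v$ be a crystalline symplectic lift of $\rbar|_{G_{F_v}}$ with similitude $\vartheta$, such that $\std'\rho_v$ is potentially diagonalizable with distinct Hodge--Tate weights. Then $\rbar$ has a symplectic lift with similitude $\vartheta$ which is unramified outside $p$ and is crystalline at each $v|p$ with the Hodge--Tate weights of $\rho_v$ \cite[Theorem 3.4, Remark 3.2]{PT}.
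\item[(G6)] Let $p>10$, and let $r$ be an odd symplectic lift of $\rbar$ which is unramified almost everywhere and potentially diagonalizable with distinct Hodge--Tate weights above $p$. Suppose that $\rbar|_{G_{F(\zeta_p)}}$ is absolutely irreducible, and that $\rbar$ with its similitude is the reduction of a potentially diagonalizable representation arising as in (G1). Then $r$ arises as in (G1) \cite[Theorem 4.2.1, Lemma 2.2.2]{BLGGT}.
\end{itemize}

\begin{lemma}\label{lem:irred}
Under \textbf{\upshape(A1)} and \textbf{\upshape(A2)}, both $\rbar$ and $\std'\rbar$ are absolutely irreducible on $G_{F(\zeta_p)}$.
\end{lemma}
\begin{proof}
Fix $v|p$. On wild inertia at $v$, the three superdiagonal entries of $\rbar$ are homomorphisms to $\F$. They are nonzero, because a tame extension of two characters with ramified ratio splits. The first and third have the same kernel, since $\rbar$ is symplectic. A group is not the union of two proper subgroups, so the image of wild inertia contains a regular unipotent element. This element has a single Jordan block in both representations, which are therefore indecomposable on $G_{F(\zeta_p)}$ over $\overline{\F}_p$. They are also semisimple on this group. For $\rbar$ this is Clifford's theorem, and for $\std'\rbar\subset\rbar\otimes\rbar^\vee$ it then follows from Serre's theorem on tensor products \cite{Ser}, as $p>6$.
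\end{proof}

\begin{proposition}\label{prop:galrep}
Assume \textbf{\upshape(A1)} and \textbf{\upshape(A2)}, and let $\Sigma$ lift $\rbar$ and have weight $(\kappa^{(v)})$. There is a representation $r_\Sigma:G_F\to\GL_4(\Qpbar)$ lifting $\rbar$ and arising as in \textup{(G1)}, which is de Rham with Hodge--Tate weights $\kappa^{(v)}+\eta$ at $v|p$, and satisfies $\WD(r_\Sigma|_{G_{F_v}})^{\mathrm{F\text{-}ss}}\cong\cL(\Sigma_v)$ at all finite places.
\end{proposition}
\begin{proof}
By (G3), (G4) and (G1), it is enough to show that $\Sigma$ is stable and tempered. As in \cite[\S4.1]{EL}, we restrict to $\cG^{\mathrm{der}}$. Apply (G2) to an automorphic constituent of the restriction of $\Sigma$. Applying (G1) to twists of the cuspidal constituents of its Arthur parameter, we get a five-dimensional Galois representation whose semisimplified reduction is $\std'\rbar$. By Lemma \ref{lem:irred} it is irreducible, so the parameter is a single cuspidal representation of $\GL_5$. Hence $\Sigma$ is essentially tempered at almost all places, by (G1). The degree five Satake parameters of a CAP or endoscopic representation are those of a noncuspidal isobaric representation, built from characters, forms on $\GL_2$, their adjoint lifts and their Rankin--Selberg products. By the Jacquet--Shalika theorem, $\Sigma$ is neither CAP nor endoscopic.
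\end{proof}

From now on $\rbar$ is suitable of weight $a$. The proof of the next proposition follows \cite[\S4.4]{EL}.

\begin{proposition}\label{prop:obvious}
There is an automorphic representation $\Sigma$ of $\cG$ which lifts $\rbar$, has weight $\mu$ at every $v|p$, and is unramified at all finite places.
\end{proposition}
\begin{proof}
Put $c=a_0+a_3$ and $\vartheta=\epsilon^c\,[\omega^{-c}\cdot\nu\circ\rbar]$. For $v|p$, write the diagonal characters of $\rbar|_{G_{F_v}}$ as $\omega^{a_i}\nr_{\xi_{v,i}}$. No ratio of two of them equals $\omega$, so there is no obstruction to lifting $\rbar|_{G_{F_v}}$ to an upper triangular symplectic representation $\rho_v$ with diagonal characters $\epsilon^{a_i}\nr_{[\xi_{v,i}]}$. This lift has similitude $\vartheta$, and it is crystalline by \cite[Lemma 3.1.4]{GG}. The representation $\std'\rho_v$ is crystalline and triangular, hence potentially diagonalizable \cite[Lemma 1.4.3]{BLGGT}. Its Hodge--Tate weights $0$, $\pm(a_3-a_2)$, $\pm(a_3-a_1)$ are distinct.

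By Lemma \ref{lem:irred} and (G5), $\rbar$ has a symplectic lift $r$ which is unramified outside $p$ and crystalline with Hodge--Tate weights $a$ above $p$. These weights are in the Fontaine--Laffaille range, so $r$ is potentially diagonalizable (\emph{loc.\ cit.}). By \textbf{(A3)} and (G6), $r$ comes from a cuspidal representation of $\GL_4(\A_F)$, which is unramified at all finite places by (G1). It is of symplectic type, since the oddness of $\vartheta$ rules out orthogonal type at any real place. Now apply (G4) and (G3).
\end{proof}

\subsection{$p$-adic automorphic forms}\label{sec:forms}

Let $\chi=[\omega^{-3}\cdot\nu\circ\rbar]$. This is a totally even character of finite order, and we regard it as a Hecke character. Let $U^p\subset\prod_{v\nmid p}\cG(\cO_{F_v})$ be any open subgroup and put $K_p=\prod_{v|p}\cG(\cO_{F_v})$. For an $\cO$-module $Q$, let $\cS(Q)$ be the space of locally constant functions
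\[
\cG(F)\backslash\cG(\A_F^\infty)/U^p\longrightarrow Q
\]
with central character $\chi$.

Fix a finite set of places containing those above $p$ and those where $U^p$ is not maximal. Let $\T$ be the tensor product of the spherical Hecke algebras over $\cO$ at the remaining finite places. At each such place $v$, the characteristic polynomial and the similitude factor of $\cL(\Sigma_v)(\Frob_v)$ are given by elements of $\T$. Equating these with the corresponding invariants of $\rbar(\Frob_v)$ defines a maximal ideal $\m\subset\T$ with residue field $\F$.

Fix $w|p$ and identify $\cG(F_w)$ with $G$. Put $K^w=\prod_{v|p,\,v\ne w}\cG(\cO_{F_v})$, and let $\sigma^w$ be a tensor product, over these places, of stable lattices in $\sigma(\tau_0)$. Define
\[
V=\Hom_{K^w}\big(\sigma^w,\cS(E/\cO)\big)_\m,\qquad \pi(\rbar)=V[\m]=\Hom_{K^w}\big(\sigma^w,\cS(\F)\big)[\m].
\]
The invariants $\xi_i$, $x_{ij}$ and $z_i(k)$ below are those of $\rhobar=\rbar|_{G_{F_w}}$.

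\begin{proposition}\label{prop:axioms}
Let $k\in\{k^\circ,\eta\}$, $b=a-k$ and $\kappa\in Wb$. Let $i$ be the index with $\kappa_0=b_i$. Then $V$ satisfies \textbf{\upshape(V1)}--\textbf{\upshape(V3)} with $n=k_i$ and $z=z_i(k)$.
\end{proposition}
\begin{proof}
\textbf{(V1)}. Let $\Lambda$ be a finitely generated module over $\cO[\prod_{v|p}\Gamma]$. The centre of this group has order prime to $p$, so we may assume that it acts on $\Lambda$ by $\chi$. Evaluation at a finite set of double coset representatives gives
\begin{equation}\label{eq:cosets}
\Hom_{K_p}(\Lambda,\cS(Q))\cong\bigoplus_j\Hom_\cO(\Lambda,Q)^{\Gamma_j},
\end{equation}
where the $\Gamma_j$ are finite subgroups of $\cG(F)/F^\times$. The adjoint representation embeds the latter group in $\GL_{10}(F)$, which has no element of order $p$ because $[F(\zeta_p):F]=p-1>10$. So the $\Gamma_j$ have order prime to $p$. It follows that
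\[
H_p(\Lambda):=\Hom_{K_p}(\Lambda,\cS(E/\cO))_\m
\]
is an exact functor of $\Lambda$. This gives \textbf{(V1)}, since $H=H_p(-\otimes\sigma^w)$.

\textbf{(V2)}. Take $\Sigma$ as in Proposition \ref{prop:obvious}, enlarging $E$ for the moment if necessary. We use the usual dictionary between complex and $p$-adic algebraic automorphic forms (cf.\ \cite[Proposition 3.3.2]{CHT}). A spherical vector of $\Sigma$ gives a nonzero $K_p$-equivariant map from the tensor product of the Weyl modules of highest weight $\mu$ to the continuous $\cO$-valued functions on $\cG(F)\backslash\cG(\A_F^\infty)/U^p$. The eigenvalues of $\T$ on this map reduce to $\m$, and its central character $\vartheta\epsilon^{-3}$ is congruent to $\chi$. Scaling it and reducing modulo $\varpi$ shows that $H_p(\bigotimes_{v|p}F(\mu))\ne0$. By Lemma \ref{lem:JH}, $\bigotimes_{v|p}F(\mu)$ is a subquotient of $M(\kappa)\otimes\sigma^w$. Exactness gives $V^{I=\kappa}=H_p(M(\kappa)\otimes\sigma^w)\ne0$.

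\textbf{(V3)}. Put $\cS_\kappa=\Hom_{K_p}(M(\kappa)\otimes\sigma^w,\cS(\cO))_\m$. By \eqref{eq:cosets} it is finite free over $\cO$, and $V^{I=\kappa}=\cS_\kappa\otimes E/\cO$, compatibly with $\T$ and $\Up$. The space $\cS_\kappa\otimes\Qpbar$ is a direct sum of contributions from automorphic representations $\Sigma$ of weight $0$ and central character $\chi$ which lift $\rbar$ and have $\Sigma_w^{I=\kappa}\neq0$. On each contribution $\T$ acts by a character. So the image $R$ of $\T$ in $\End(\cS_\kappa)$ is reduced, finite flat and local, with residue field $\F$.

The traces of Frobenius on the representations $r_\Sigma$ are specializations of elements of $R$, and $\rbar$ is absolutely irreducible. By Chebotarev's theorem and Carayol's theorem \cite{Car}, there is a lift $G_F\to\GL_4(R)$ of $\rbar$ whose specializations are the $r_\Sigma$. Let $\rho$ be its restriction to $G_{F_w}$. Since $\chi_w(p)=[\xi]^{-1}$, Proposition \ref{prop:galrep} and Lemma \ref{lem:U} show that $\rho$ is as in Situation \ref{sit}.

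By Lemma \ref{lem:U} and \eqref{eq:theta}, the operators $\Up$ and $\theta_i$ agree on the contribution of each $\Sigma$, hence on $\cS_\kappa[1/p]$. By Theorem \ref{thm:galois}, $\theta_i=p^{k_i}\tilde z$ for some $\tilde z\in R$ with residue $z_i(k)$. Thus $\Up=p^{k_i}\tilde z$ on $\cS_\kappa$, and so on $V^{I=\kappa}$.
\end{proof}

\subsection{Mod $p$ local-global compatibility}

\begin{theorem}\label{thm:main}
Let $\rbar$ be suitable of weight $a$, let $w|p$, and put $\pi=\pi(\rbar)$. Let $k\in\{k^\circ,\eta\}$, $b=a-k$ and $\kappa\in Wb$. Let $i$ be the index with $\kappa_0=b_i$, and put $n=k_i$.
\begin{itemize}
\item[(1)] The space $\pi^{I=\kappa'}$ is nonzero. Both maps in \eqref{eq:roof} become isomorphisms on applying $\Hom_K(-,\pi)$, and the resulting isomorphism $\pi^{I=\kappa'}\to\pi^{I=\kappa}$ is $z_i(k)\Pi$.
\item[(2)] For every $f\in\pi^{I=\kappa'}$ and every $S\in M(\kappa)^n$ we have
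\[
S'f=z_i(k)\,S\,\Pi f.
\]
If $f\neq0$, then there is an $S$ for which both sides are nonzero.
\item[(3)] The $\F[\GSp_4(F_w)]$-module $\pi$ determines the $\xi_j$ and the Fontaine--Laffaille invariants of $\rbar|_{G_{F_w}}$. It therefore determines $\rbar|_{G_{F_w}}$ among the strongly generic representations of weight $a$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (1) follows from Theorem \ref{thm:abstract} and Proposition \ref{prop:axioms}. The identity in (2) is the equality $\cT'^*f=z_i(k)\,\alpha^*\Pi f$ evaluated at $S$, and the nonvanishing is the injectivity of $\cT'^*$. Every index $i$ occurs for some $\kappa\in Wb$, and the operators in (2) depend only on $a$, $k$ and $\kappa$. So $\pi$ determines all the $z_i(k)$. The case $k=\eta$ gives the $\xi_j$, and the case $k=k^\circ$ then gives the Fontaine--Laffaille invariants by Lemma \ref{lem:recover}.
\end{proof}

\begin{remark}\label{rk:compare}
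For one particular level $U^p$, the representation $\pi(\rbar)$ is the one written $S_{\chi,0,\sigma(\tau_0)}(U^w,\F)[\m]$ in \cite{EL}. We have fixed duals and twists so that forms of weight $0$ containing $\sigma(\tau_0)$ have Galois representations with Hodge--Tate weights $0,1,2,3$ and type $\tau_0$, as is required there. The central character matters only modulo $\varpi$.

For $k=k^\circ$, part (2) is the recipe of \cite[\S3.3]{EL} in our normalization, in which Hecke operators act on the left and $n$ is indexed by the source of $\cT$. In the notation of \cite[\S2.3]{EL} we have $z_1(k^\circ)=\zeta_2$ and $z_3(k^\circ)=\zeta_1^{-1}$. Since $\Pi^2=p$ acts on $\pi$ by $\xi^{-1}$, the identity can also be written $S\,\Pi^{-1}f=z_{3-i}(k)\,S'f$.
\end{remark}

\begin{remark}\label{rk:uniform}
As in \cite{EL}, one can choose a single $S$ which works for all nonzero $f$. By Jantzen's generic decomposition pattern \cite[\S4]{Jan81}, which we use nowhere else, $M(\kappa)/\varpi$ is multiplicity free. The lattice $M(\kappa)^n$ thus has multiplicity free cosocle, so it is a cyclic $\cO[\Gamma]$-module. By part (1), any generator $S$ has $S'f\neq0$ for all $f\ne0$. Enns and Lee describe a uniform choice of $S$ in a different way, using their intermediate result that $F(\mu)$ is the only modular constituent of $\sigma(\tau_0)$. We neither use nor reprove that result, and the same goes for the smoothness of their deformation ring.
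\end{remark}

\end{document}
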